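\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\var}{\textrm{-}\mathrm{var}}

\title{A short proof of the Wong-Zakai approximation\\ of density functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
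\maketitle

\begin{abstract}
For a rough differential equation driven by fractional Brownian motion with Hurst parameter $H\in(1/4,1/2]$, Inahama showed that the Wong-Zakai scheme approximates the density of the solution at every rate below $2H-1/2$. We give a short proof, which also reaches the rate $2H-1/2$ itself. The rate comes from bisecting the partition, a Taylor expansion and two Gaussian integrations by parts. No convergence rate for the rough path and no stability estimate for the Jacobian equation is needed.
\end{abstract}

\section{Introduction}

Let $w=(w_t)_{t\in[0,1]}$ be a $d$-dimensional fractional Brownian motion (fBM) with Hurst parameter $H\in(1/4,1/2]$. We study the rough differential equation (RDE)
\begin{equation}\label{rde}
dy_t=\sigma(y_t)\,dw_t+b(y_t)\,dt,\qquad y_0=a\in\R^e,
\end{equation}
driven by the canonical lift of $w$. The coefficients $\sigma=[V_1,\dots,V_d]$ and $b=V_0$ are $C_{\mathrm b}^\infty$, that is, bounded together with all their derivatives. For $H=1/2$ this is a Stratonovich equation.

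Given a partition $\cP$ of $[0,1]$ with mesh $|\cP|$, let $w(\cP)$ be the piecewise linear interpolation of $w$ along $\cP$. The Wong-Zakai approximation $y(\cP)$ solves the ordinary differential equation (ODE)
\begin{equation}\label{ode}
dy(\cP)_t=\sigma(y(\cP)_t)\,dw(\cP)_t+b(y(\cP)_t)\,dt,\qquad y(\cP)_0=a.
\end{equation}
We write $y(m)$ when $\cP=\{j/m:0\le j\le m\}$, and we put
\[
\gamma=2H-\tfrac12,\qquad \varphi_\rho(x)=(2\pi\rho^2)^{-e/2}\exp(-|x|^2/2\rho^2).
\]
The following is a special case of Theorem \ref{thm.main}.

\begin{theorem}\label{thm.simple}
Let $t\in(0,1]$. Suppose that $y_t$ is non-degenerate in the sense of Malliavin, and let $p_t$ be its density. Then, for each $\delta>0$,
\[
\sup_{\xi\in\R^e}\bigl|\E[\varphi_{m^{-\delta}}(y(m)_t-\xi)]-p_t(\xi)\bigr|=O(m^{-(\gamma\wedge\delta)})\qquad(m\to\infty).
\]
\end{theorem}

With an arbitrary $\kappa<\gamma$ in place of $\gamma$, Theorems \ref{thm.simple} and \ref{thm.main} are due to Inahama \cite{ina23}. An abstract theorem of Hu and Watanabe \cite{hw} reduces them to a rate for $y(\cP)_t\to y_t$ in every Sobolev norm on Wiener space. We keep this reduction; the work, here as in \cite{ina23}, is to prove that rate. Rates below $\gamma$ were known earlier in the pathwise sense \cite{fr14} and in $L^q$ \cite{bfrs,na}.

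The proof in \cite{ina23} starts from the Friz-Riedel rate \cite{fr14} for the lift of $w(\cP)$, which requires rough paths of arbitrarily high level. It carries that rate through the Jacobian equation and its inverse by a quantitative Lipschitz estimate, and then through the rough integrals that represent the higher Malliavin derivatives.

We use none of these steps. Bisecting one interval of $\cP$, of length $h$, changes $y(\cP)_t$ by a Lie bracket term and a cubic term, up to an error of size $h^{4H}$. Integration by parts turns both terms into Skorokhod integrals, again up to $h^{4H}$. The integrands have size at most $h^{2H}$ and are almost orthogonal for different intervals. So bisecting all intervals costs $(\sum h^{4H})^{1/2}\le|\cP|^\gamma$, and a geometric series finishes the proof. Rough paths are needed only to identify the limit and to bound derivatives of an ODE flow in its starting point. For that bound we use the textbook smoothness of flows \cite{fv} and, as \cite{ina23} does, the Cass-Litterer-Lyons tail estimate \cite{cll,fr13}.

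The individual devices have precedents. Malliavin derivatives were estimated through an independent copy of the noise in \cite{ina14}. Successive bisection was used for fBM by Coutin and Qian \cite{cq}, and telescoping an error along a flow is classical (see \cite[Theorem 10.30]{fv}). Local flow estimates are iterated in \cite{bc,bfrs,cdfo}. The covariance bound in Lemma \ref{lem.cov} is of the kind exploited in \cite{fggr}. Integration by parts is a standard tool for weighted sums of increments of fBM; see Nourdin, Nualart and Tudor \cite{nnt}. Its uses closest to ours are those of Aida and Naganuma \cite{an24} and of Le\'on, Liu and Tindel \cite{llt}. For $H>1/3$, errors of Milstein-type and related schemes are analysed in $L^q$ at the exact order $\gamma$ in \cite{an23}. For sharp discretization errors of signatures when $H>1/4$, see \cite{hub}.

Sections 2 and 3 collect what we need from Malliavin calculus and about flows. Section 4 treats fBM and contains the summation lemma that produces the exponent $\gamma$. Section 5 estimates the effect of one bisection, and Section 6 proves the main theorems.

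\medskip
\noindent{\bf Notation:}
We set $\lambda_t=t$, write $\|\cdot\|_{p\var,[s,t]}$ for the $p$-variation on $[s,t]$, and omit the interval when it is $[0,1]$. A partition $\cP=\{0=t_0<\dots<t_M=1\}$ has intervals $I_k=[t_{k-1},t_k]$ of lengths $h_k$. Constants $C$ may change from line to line and may depend on $H,d,e,\sigma,b$ and on orders of integrability and differentiation. They never depend on a partition, on $k$ or on a time. Statements about $\R^e$-valued functionals are read componentwise.

\section{Tools from Malliavin calculus}

Let $(\cW,\cH,\mu)$ be the abstract Wiener space of $w$, where $\cW$ consists of the continuous paths in $\R^d$ starting at $0$. Let $D$ be the $\cH$-derivative, $D^*$ its adjoint and $L=-D^*D$. The Sobolev space $\bD_{q,r}$, for $1<q<\infty$ and $r\in\R$, has norm $\|F\|_{q,r}=\|(I-L)^{r/2}F\|_{L^q}$, which is non-decreasing in $q$ and $r$. We put $\bD_\infty=\bigcap_{q,r}\bD_{q,r}$. Two standard facts will be used for integers $n\ge0$; see \cite[Sections 1.3 and 1.5]{nu}.

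\begin{itemize}
\item[\bf(a)] For scalar or Hilbert space valued $F$, the norm $\|F\|_{q,n}$ is equivalent to $\sum_{j=0}^n\|D^jF\|_{L^q}$. In particular, $\|FG\|_{q,n}\le C\|F\|_{2q,n}\|G\|_{2q,n}$.
\item[\bf(b)] The operator $D^*\colon\bD_{q,n+1}(\cH)\to\bD_{q,n}$ is bounded. If $X\in\cW^*$, then $g=DX\in\cH$ is the path $g_t=\E[Xw_t]$, and
\begin{equation}\label{ibp}
FX=D^*(Fg)+D_gF,\qquad F\in\bD_\infty.
\end{equation}
\end{itemize}

A \emph{cylinder functional} is a smooth function $F$ of finitely many values of $w$. Its derivative $D_xF(w)=\frac{d}{d\ve}F(w+\ve x)|_{\ve=0}$ makes sense for every $x\in\cW$. From now on $\theta$ is an independent copy of $w$. The idea of the next lemma is from \cite{ina14}.

\begin{lemma}\label{lem.copy}
Let $F$ be a cylinder functional with $D_\theta^nF(w)\in L^q(\mu\times\mu)$ for all $n\ge0$ and $2\le q<\infty$. Then $F\in\bD_\infty$, and $\|D^nF\|_{L^q}\le\|D_\theta^nF\|_{L^q(\mu\times\mu)}$ for all such $n,q$.
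\end{lemma}

\begin{proof}
Write $F=f(X)$, where the finitely many components of $X$ lie in $\cW^*$ and are orthonormal in $L^2(\mu)$. Then
\[
D_\theta^nF(w)=\nabla^nf(X(w))\la X(\theta),\dots,X(\theta)\ra.
\]
For fixed $w$, the projection of this polynomial in $\theta$ onto the $n$th Wiener chaos has $L^2$-norm $\sqrt{n!}\,|\nabla^nf(X(w))|$, where $|\cdot|$ is the Hilbert-Schmidt norm. Hence
$|\nabla^nf(X(w))|^q\le\int|D_\theta^nF(w)|^q\mu(d\theta)$.
Thus every derivative of $f$ has all Gaussian moments. Multiplying $f$ by smooth cut-offs and passing to the limit gives $F\in\bD_\infty$ and $\|D^nF\|_{\cH^{\otimes n}}=|\nabla^nf(X)|$.
\end{proof}

A functional $F\in\bD_\infty(\R^e)$ is \emph{non-degenerate} if $1/\det(\la DF^i,DF^j\ra_\cH)_{i,j}$ has all moments. In that case $T(F)$ is defined as a Watanabe distribution for each tempered distribution $T$, and $\la\delta_\xi(F),\mathbf 1\ra$ is the density of $F$ at $\xi$ \cite[Section V.9]{iw}.

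\begin{theorem}[{Hu and Watanabe \cite[Theorem 2.1]{hw}}]\label{thm.hw}
Let $F,F_m\in\bD_\infty(\R^e)$, with $F$ non-degenerate. Suppose that, for some $\kappa>0$, we have $\|F_m-F\|_{q,r}=O(m^{-\kappa})$ for all $q\in(1,\infty)$ and $r>0$. If $\beta\ge0$, $\delta>0$, $1<q<\infty$, $1/q+1/q'=1$ and $r>\beta+e/q'+1$, then
\[
\sup_{\xi\in\R^e}\bigl\|[(1-\Delta)^{\beta/2}\varphi_{m^{-\delta}}](F_m-\xi)-[(1-\Delta)^{\beta/2}\delta_\xi](F)\bigr\|_{q,-r}=O(m^{-(\kappa\wedge\delta)}).
\]
\end{theorem}

\section{An estimate for flows}

In this section $2<p<4$, and paths are deterministic, continuous and of bounded variation. If $\mathbf x^i$ denotes the $i$-fold iterated integral of a path $x$, put
\[
\omega_x(s,t)=\sum_{i=1}^{[p]}\|\mathbf x^i\|^{p/i}_{p/i\var,[s,t]}.
\]
For $\alpha>0$ let $\tau_0=0$, $\tau_{j+1}=1\wedge\inf\{t>\tau_j:\omega_x(\tau_j,t)\ge\alpha\}$ and $N_\alpha(x)=\max\{j:\tau_j<1\}$. The points $\tau_j$ cut $[0,1]$ into $N_\alpha(x)+1$ intervals, on each of which $\omega_x\le\alpha$. For a smooth map $\phi$ write $[\phi]_n=\max_{1\le j\le n}\|\nabla^j\phi\|_\infty$. We recall two textbook facts.

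\begin{itemize}
\item[\bf(c)] If $\phi_{s,t}$ is the flow of an ODE with $C_{\mathrm b}^\infty$ vector fields driven by $x$, then $[\phi_{s,t}]_n$ is bounded in terms of $p$, $n$, the vector fields and an upper bound for $\omega_x(s,t)$ only \cite[Proposition 11.11]{fv}.
\item[\bf(d)] For a pair of paths, $\omega_{(x,\ell)}(s,t)\le C\bigl(\omega_x(s,t)+\|\ell\|^p_{1\var,[s,t]}\bigr)$ (Young pairing, \cite[Section 9.4]{fv}).
\end{itemize}

\begin{lemma}\label{lem.flow}
Let $\phi_{s,t}$ be the flow of an ODE with $C_{\mathrm b}^\infty$ vector fields driven by $(x,\ell)$, where $\|\ell\|_{1\var}\le3$. Then $[\phi_{s,t}]_n\le C^{N_\alpha(x)+1}$ for all $s\le t$, with $C$ depending only on $p,n,\alpha$ and the vector fields.
\end{lemma}

\begin{proof}
Cut $[s,t]$ at the points $\tau_j$. By (c) and (d), $\phi_{s,t}$ is a composition of at most $N_\alpha(x)+1$ maps $\phi$ with $[\phi]_n\le C$. The chain rule is linear in the outer map, so $[\psi\circ\phi]_n\le C(1+[\phi]_n)^n[\psi]_n$. Apply this repeatedly, always removing the innermost factor.
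\end{proof}

\section{Fractional Brownian motion}

\subsection{Piecewise linear interpolation}

Let $\nu=(H+1/2)^{-1}<2$. Since $H>1/4$, we can fix $p\in(H^{-1},[H^{-1}]+1)$ with $1/p+1/\nu>1$. The following results hold in every dimension.

\begin{itemize}
\item[\bf(e)] As $|\cP|\to0$, the lift of $w(\cP)$ converges in probability to the canonical lift of $w$ in the $p$-variation topology. Moreover, $\omega_{w(\cP)}(s,t)\le\Lambda_\cP\,(t-s)$ with $\Lambda_\cP$ bounded in every $L^q$ uniformly in $\cP$ \cite[Theorem 15.42]{fv}. By Lyons' continuity theorem, $\|y(\cP)-y\|_\infty\to0$ in probability.
\item[\bf(f)] For $g\in\cH$ we have $\|g\|_{\nu\var}\le C\|g\|_\cH$ \cite[Theorem 1.1]{fggr} and $\|g(\cP)\|_{\nu\var}\le3\|g\|_{\nu\var}$ \cite[Proposition 5.20]{fv}.
\item[\bf(g)] Let $x$ be a centred Gaussian process with independent components, piecewise linear along a fixed partition. Suppose that $\|g\|_{\nu\var}\le K$ on the unit ball of its Cameron-Martin space and that $\mathbb P(2^p[p]\,\omega_x(0,1)\le\alpha)\ge1/2$. Then $\mathbb P(N_\alpha(x)>r)\le\exp(-cr^{2/\nu})$ for $r>0$, where $c=c(p,\nu,K,\alpha)>0$. This is a special case of the Cass-Litterer-Lyons estimate \cite{cll} in the form of \cite[Section 3, Corollary 2]{fr13}.
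\end{itemize}

The Cameron-Martin unit ball of $w(\cP)$ is $\{g(\cP):\|g\|_\cH\le1\}$. So (f) gives one $K$, and (e) with Markov's inequality gives one $\alpha$, for which (g) applies to every $w(\cP)$. Use this for the $2d$-dimensional fBM $(w,\theta)$. As $2/\nu>1$, we obtain
\begin{equation}\label{expN}
\sup_\cP\E\bigl[A^{N_\alpha(w(\cP),\theta(\cP))}\bigr]<\infty\qquad\text{for every }A\ge1.
\end{equation}

\subsection{Sums of weighted increments}

An \emph{increment in} an interval $I$ is a functional $X=w^i_t-w^i_s$ with $[s,t]\subset I$ and $1\le i\le d$.

\begin{lemma}\label{lem.cov}
If $X=w^i_t-w^i_s$ and $g=DX$, then $\|g\|_{1\var}\le2(t-s)^{2H}$.
\end{lemma}

\begin{proof}
Only the $i$th component of $g$ is non-zero. It equals a constant plus $\psi/2$, where $\psi(r)=|r-s|^{2H}-|r-t|^{2H}$. On $[s,t]$, $\psi$ increases from $-(t-s)^{2H}$ to $(t-s)^{2H}$. By concavity of $r^{2H}$, it is non-increasing on $[0,s]$, where it is non-positive, and on $[t,1]$, where it is non-negative. Its total variation is therefore at most $4(t-s)^{2H}$.
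\end{proof}

For functionals $F\in\bD_\infty$ and numbers $\eta$, both possibly depending on $\cP$, $k$ and $t$, we write $F=\bO(\eta)$ if $\|F\|_{q,n}\le C_{q,n}\eta$ for all $q\in[2,\infty)$ and $n\ge0$. By (a), $\bO(\eta)\bO(\eta')=\bO(\eta\eta')$. An increment in $I_k$ is $\bO(h_k^H)$. For families indexed by the intervals of $\cP$, or by some of them, we write
\[
F_k\sim G_k\qquad\text{if}\qquad\sum_k(F_k-G_k)=\bO(|\cP|^\gamma).
\]

\begin{lemma}\label{lem.sum}
{\rm(i)} If $F_k=\bO(h_k^{4H})$, then $F_k\sim0$.

\noindent{\rm(ii)} Let $X_k$ be an increment in $I_k$ and $g_k=DX_k$. If $F_k=\bO(h_k^H)$, then $F_kX_k\sim D_{g_k}F_k$.
\end{lemma}

\begin{proof}
Since $\sum_kh_k^{4H}\le|\cP|^{4H-1}=|\cP|^{2\gamma}\le|\cP|^\gamma$, (i) is the triangle inequality.

For (ii), put $G=\sum_kF_kg_k$. By \eqref{ibp}, the sum to be estimated is $D^*G$. By (a) and (b), it suffices to show $\|D^jG\|_{L^q}\le C|\cP|^\gamma$ for each $j\ge0$. The number $\la g_k,g_l\ra_\cH=X_l(g_k)$ is an increment of a component of $g_k$ inside $I_l$. Lemma \ref{lem.cov} thus gives $\sum_l|\la g_k,g_l\ra_\cH|\le2h_k^{2H}$. In Hilbert-Schmidt norms, it follows that
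\[
\|D^jG\|^2\le\sum_{k,l}\frac{\|D^jF_k\|^2+\|D^jF_l\|^2}{2}\,|\la g_k,g_l\ra_\cH|\le2\sum_kh_k^{2H}\|D^jF_k\|^2.
\]
Taking $L^{q/2}$-norms, we get $\|D^jG\|_{L^q}^2\le C\sum_kh_k^{4H}\le C|\cP|^{2\gamma}$.
\end{proof}

\section{ODE driven by piecewise linear paths}

Let $\Phi^\cP_{s,t}(\xi)=\Phi^\cP_{s,t}(\xi;w)$ be the flow of \eqref{ode} from time $s$ to time $t$. For $\ve\in\R^3$ and deterministic $g_1,g_2\in\cW$ of $1$-variation at most $1$, set
\[
w^\ve=w+\ve_0\theta+\ve_1g_1+\ve_2g_2.
\]

\begin{lemma}\label{lem.der}
For $n\ge1$ and $q<\infty$, uniformly in $\cP$, $s\le t$, $g_1$ and $g_2$,
\[
\E\Bigl[\sup_{\xi\in\R^e}\bigl|\nabla^n_{(\xi,\ve)}\Phi^\cP_{s,t}(\xi;w^\ve)|_{\ve=0}\bigr|^q\Bigr]\le C.
\]
\end{lemma}

\begin{proof}
We make $\ve$ part of the starting point. Take $\chi\in C_{\mathrm b}^\infty(\R)$ with $\chi(r)=r$ near $0$, and consider the ODE for $(Y,\ve)\in\R^{e+3}$ given by
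\[
dY=\sigma(Y)\Bigl\{dw(\cP)+\chi(\ve_0)\,d\theta(\cP)+\sum_{j=1}^2\chi(\ve_j)\,dg_j(\cP)\Bigr\}+b(Y)\,dt,\qquad d\ve=0.
\]
Its vector fields are $C_{\mathrm b}^\infty$, and for small $\ve$ its flow is $(\xi,\ve)\mapsto(\Phi^\cP_{s,t}(\xi;w^\ve),\ve)$. Apply Lemma \ref{lem.flow} with $x=(w(\cP),\theta(\cP))$ and $\ell=(g_1(\cP),g_2(\cP),\lambda)$, and then use \eqref{expN}.
\end{proof}

Since $|y(\cP)_t-a|\le C(1+\|w(\cP)\|_{1\var})$ has all moments, Lemmas \ref{lem.copy} and \ref{lem.der} show that $y(\cP)_t\in\bD_\infty(\R^e)$.

\begin{definition}
A family of cylinder functionals $\Psi$ is \emph{tame} if each partial derivative of $\ve\mapsto\Psi(w^\ve)$ at $0$, including that of order zero, is bounded in each $L^q(\mu\times\mu)$, $q<\infty$, uniformly over the family and over $g_1,g_2$.
\end{definition}

Apply Lemma \ref{lem.copy} to $\Psi$, $D_{g_1}\Psi$ and $D_{g_2}D_{g_1}\Psi$, and rescale the directions using Lemma \ref{lem.cov}. If $\Psi$ is tame, $X,X'$ are increments in $I_k$, $g=DX$ and $g'=DX'$, this gives
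\begin{equation}\label{tame}
\Psi=\bO(1),\qquad D_g\Psi=\bO(h_k^{2H}),\qquad D_{g'}D_g\Psi=\bO(h_k^{4H}).
\end{equation}

\begin{proposition}\label{pr.bisect}
Let $\cP'$ be obtained by bisecting every interval of $\cP$. If $t\in\cP$, then $y(\cP')_t-y(\cP)_t=\bO(|\cP|^\gamma)$.
\end{proposition}

\begin{proof}
\emph{Step 1: telescoping.}
For $u=(u^0,\dots,u^d)\in\R^{1+d}$, let $T_u$ be the time-one map of the vector field $\sum_{i=0}^du^iV_i$. Let $u_k,v_k$ be the increments of the path $(\lambda,w)$ over the first and second halves of $I_k$. Put $z_k=(u_k,v_k)$ and $Y_k=y(\cP')_{t_k}$. Then $Y_k=T_{v_k}T_{u_k}Y_{k-1}$ and $\Phi^\cP_{t_{k-1},t_k}=T_{u_k+v_k}$. If $t=t_K$, we therefore have
\[
y(\cP')_t-y(\cP)_t=\sum_{k=1}^K\bigl\{\Phi^\cP_{t_k,t}(Y_k)-\Phi^\cP_{t_{k-1},t}(Y_{k-1})\bigr\}=\sum_{k=1}^Kf_k(z_k),
\]
where $f_k$ is the random smooth function of $z=(u,v)$ given by
\[
f_k(z)=\Phi^\cP_{t_k,t}(T_vT_uY_{k-1})-\Phi^\cP_{t_k,t}(T_{u+v}Y_{k-1}).
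\]
We must show that $f_k(z_k)\sim0$.

\medskip\noindent\emph{Step 2: Taylor expansion.}
For each multi-index $J\ne0$, the functionals $(\partial_z^Jf_k)(sz_k)$, indexed by $\cP,t,k$ and $s\in[0,1]$, form a tame family. To see this, replace $w$ by $w^\ve$ and differentiate any number of times at $\ve=0$. By the chain rule, the result is a fixed polynomial in quantities of three kinds:
\begin{itemize}
\item derivatives of positive order in $(\xi,\ve)$ of $\Phi^\cP_{t_k,t}(\xi;w^\ve)$ and $\Phi^{\cP'}_{0,t_{k-1}}(\xi;w^\ve)$ at $\ve=0$, which Lemma \ref{lem.der} bounds uniformly in $\xi$;
\item derivatives of positive order of $(z,\xi)\mapsto T_vT_u\xi$ and $(z,\xi)\mapsto T_{u+v}\xi$ at $z=sz_k$, which Gronwall's lemma bounds by $C\exp(C|z_k|)$ uniformly in $\xi$;
\item increments of $s\theta$, $sg_1$ and $sg_2$.
\end{itemize}
All of these are uniformly bounded in every $L^q$, so H\"older's inequality gives tameness.

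View $U=\sum_iu^iV_i$ and $W=\sum_jv^jV_j$ as differential operators. For smooth $\psi$, up to terms of third order in $z$,
\begin{align*}
\psi\circ T_v\circ T_u&=\bigl(1+U+W+\tfrac12U^2+UW+\tfrac12W^2\bigr)\psi,\\
\psi\circ T_{u+v}&=\bigl(1+U+W+\tfrac12(U+W)^2\bigr)\psi.
\end{align*}
The difference is $\frac12[U,W]\psi=\frac12\sum_{i\ne j}u^iv^j[V_i,V_j]\psi$. Taking $\psi=\Phi^\cP_{t_k,t}$, we see that Taylor's formula for $f_k$ at $0$ reads
\begin{equation}\label{taylor}
f_k(z_k)=\sum_{i\ne j}\Psi_k^{ij}\,u_k^iv_k^j+\sum_{|J|\in\{3,4\}}\Psi_k^J\,z_k^J.
\end{equation}
Here $\Psi_k^{ij}=\partial_{u^i}\partial_{v^j}f_k(0)$, and
\[
\Psi_k^J=\frac{\partial_z^Jf_k(0)}{J!}\quad(|J|=3),\qquad
\Psi_k^J=\frac4{J!}\int_0^1(1-s)^3(\partial_z^Jf_k)(sz_k)\,ds\quad(|J|=4).
\]
All these coefficients are tame.

\medskip\noindent\emph{Step 3: integration by parts.}
We treat each term of \eqref{taylor} separately and drop the index $k$. A coordinate of $z$ is either an increment in $I$, hence $\bO(h^H)$, or a time coordinate $h/2\le h^{2H}$. So the quartic terms, and the cubic terms containing a time coordinate, are $\bO(h^{4H})$. Lemma \ref{lem.sum}(i) disposes of them.

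Three types of terms remain. In each, $\Psi$ is tame and the $X_j$ are increments in $I$. Write $D_j$ for the derivative in the direction $DX_j$, and put $c_{ij}=D_iX_j=\E[X_iX_j]$, so that $|c_{ij}|\le h^{2H}$. Each relation below follows from Lemma \ref{lem.sum} and \eqref{tame}.

\begin{enumerate}
\item[(1)] A quadratic term with a time coordinate has the form $c\Psi X_1$, with $c$ deterministic and $|c|\le h^{2H}$. For every term of this form,
\[
c\Psi X_1\sim cD_1\Psi=\bO(h^{4H}).
\]
\item[(2)] Any other quadratic term is $\Psi X_2X_1$ with $c_{12}=0$, because $i\ne j$ in \eqref{taylor} and the components of $w$ are independent. Hence
\[
(\Psi X_2)X_1\sim(D_1\Psi)X_2\sim D_2D_1\Psi=\bO(h^{4H}).
\]
\item[(3)] For a cubic term without a time coordinate,
\[
(\Psi X_2X_3)X_1\sim(D_1\Psi)X_2X_3+c_{12}\Psi X_3+c_{13}\Psi X_2.
\]
The first term on the right is $\bO(h^{4H})$, and the other two are covered by (1).
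\end{enumerate}
Thus every term of \eqref{taylor} is $\sim0$. Their number depends only on $d$, so $f_k(z_k)\sim0$.
\end{proof}

\section{Convergence in Sobolev norms and of densities}

\begin{theorem}\label{thm.sob}
For every $t\in[0,1]$ we have $y_t\in\bD_\infty(\R^e)$. For each $q\in(1,\infty)$ and $r\ge0$ there is a constant $C$, independent of $\cP$ and $t$, such that
\[
\|y_t-y(\cP)_t\|_{q,r}\le C|\cP|^{2H-1/2}.
\]
\end{theorem}

\begin{proof}
We may assume that $q\ge2$ and that $r=n$ is an integer. Put $\cQ_0=\cP\cup\{t\}$ and $\cQ_{j+1}=\cQ_j'$. Proposition \ref{pr.bisect} gives
\[
\sum_{j\ge0}\|y(\cQ_{j+1})_t-y(\cQ_j)_t\|_{q,n}\le C\sum_{j\ge0}(2^{-j}|\cP|)^\gamma\le C|\cP|^\gamma.
\]
So $y(\cQ_j)_t$ converges in $\bD_{q,n}$, and the limit is $y_t$ by (e). Hence $y_t\in\bD_\infty(\R^e)$ and $y_t-y(\cQ_0)_t=\bO(|\cP|^\gamma)$.

It remains to compare $y(\cQ_0)_t$ with $y(\cP)_t$ when $t_{k-1}<t<t_k$. The two solutions agree at $s=t_{k-1}$. For $\cR=\cP$ or $\cQ_0$, the path $w(\cR)$ is linear on $[s,t]$. With $w^0=\lambda$, this gives
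\[
y(\cR)_t-y(\cR)_s=\sum_{i=0}^d\bigl(w(\cR)^i_t-w(\cR)^i_s\bigr)\,\frac1{t-s}\int_s^tV_i(y(\cR)_\tau)\,d\tau.
\]
The averages are tame by Lemma \ref{lem.der}, and the factors in front of them are $\bO(|\cP|^H)$. Since $H\ge\gamma$, the proof is complete.
\end{proof}

The next theorem contains the main theorem of \cite{ina23}, which is the same statement with any $\kappa\in(0,\gamma)$ in place of $\gamma$.

\begin{theorem}\label{thm.main}
Let $H\in(1/4,1/2]$, $\gamma=2H-1/2$ and $t\in(0,1]$, and suppose that $y_t$ is non-degenerate. Let $\beta\ge0$, $\delta>0$, $1<q<\infty$ and $r>\beta+e/q'+1$, where $1/q+1/q'=1$. Then, as $m\to\infty$,
\[
\sup_{\xi\in\R^e}\bigl\|[(1-\Delta)^{\beta/2}\varphi_{m^{-\delta}}](y(m)_t-\xi)-[(1-\Delta)^{\beta/2}\delta_\xi](y_t)\bigr\|_{q,-r}=O(m^{-(\gamma\wedge\delta)}).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm.sob}, Theorem \ref{thm.hw} applies to $F=y_t$ and $F_m=y(m)_t$ with $\kappa=\gamma$.
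\end{proof}

Taking $\beta=0$ and pairing with the constant $\mathbf 1$ gives Theorem \ref{thm.simple}.

\begin{remark}
The estimate $\bigl\|\|y-y(\cP)\|_\infty\bigr\|_{L^q}\le C|\cP|^\kappa$ for $\kappa<\gamma$, found in \cite{bfrs,ina23}, was not used above and also follows from Theorem \ref{thm.sob}. Indeed, \cite[Theorem 10.14]{fv} gives $|y(\cP)_t-y(\cP)_s|\le C(\omega^{1/p}\vee\omega)$ with $\omega=\omega_{(w(\cP),\lambda)}(s,t)$. By (d), (e) and Fatou's lemma, the $1/p$-H\"older seminorms of $y(\cP)$ and $y$ are then uniformly bounded in every $L^q$. Using Theorem \ref{thm.sob} at the times $j/R$, where $R=\lceil|\cP|^{-p}\rceil$, we obtain
\[
\bigl\|\|y-y(\cP)\|_\infty\bigr\|_{L^q}\le C\bigl(R^{1/q}|\cP|^\gamma+R^{-1/p}\bigr)\le C|\cP|^{\gamma-p/q}.
\]
The claim follows because $q$ may be increased freely.
\end{remark}

\end{document}
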